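\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\cC{\mathcal{C}}
\newcommand\DES{\mathcal{D}_{ES}}

\begin{document}

\title{A short proof of the open dense conjecture on eventually slow oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary, self-contained proof that the eventually slowly oscillating solutions of the scalar equation with monotone delayed negative feedback have an open and dense set of initial points. The method is to slide one solution in time along another.
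\end{abstract}

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{DDE}
x'(t)=-\mu x(t)+f(x(t-1)),
\end{equation}
where $\mu\geq0$, $f\in C^1(\mathbb{R})$, $f(0)=0$, $f'<0$, and $f$ is bounded above or bounded below. The open dense conjecture, raised by Kaplan and Yorke \cite{KY} for $\mu=0$, says that the initial points of eventually slowly oscillating solutions (Definition \ref{def}) form an open and dense subset of $C[-1,0]$. Walther \cite{W} proved density under additional restrictions. Density for strictly decreasing $f$ is credited to an unpublished preprint of Mallet-Paret and Walther \cite{MPW}, which we know only through accounts such as \cite{KS,F}. Feng \cite{F} gave a proof based on semiflows that preserve a cone of rank two. It uses the classification of limit sets and the Poincar\'e--Bendixson theorem of \cite{FWW}, the global attractor, the spectral decomposition and an invariant manifold at $0$, and an a priori estimate of Walther.

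The proof given here needs only calculus and the Arzel\`a--Ascoli theorem. As in \cite{F}, density comes from the fact that two rapidly oscillating solutions $x,y$ cannot have an eventually slowly oscillating difference. We deduce this from two statements about the functions $x(\cdot+s)-y$, $\abs{s}\leq1$. If the one with $s=0$ oscillates slowly, then all of them do (Lemma \ref{all}); but at least one of them oscillates rapidly (Lemma \ref{one}).

Both statements have antecedents. Continuation in a time shift is a standard way to compare limit sets of monotone systems; see \cite{S,FWW} and \cite[Lemma 2.7]{F}. We apply it to the solutions themselves, with the help of one rescaled limit, so that no classification of limit sets is needed and solutions tending to $0$ are not a separate case. Rescaling such solutions is itself a familiar device, see \cite{MP}. The second statement is a version of \cite[Lemma 5.8]{F}, which Feng traces to \cite[Proposition 4.3]{MPW}. In place of the case analysis of successive zeros in \cite{F}, we match one downward zero of one solution with one upward zero of the other.

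Section 2 contains the notation and a classical lemma on sign changes. In Section 3 we construct the rescaled limit. Section 4 contains the two statements above and the proof of the conjecture.

\section{Preliminary}

\subsection{The delay equation and slow oscillations}

Let $X=C[-1,0]$, with the maximum norm $\norm{\cdot}$. A \emph{unit interval} is a closed interval of length $1$. The \emph{segments} of a continuous function $u$ on $[t_0-1,\infty)$ are the functions $u_t\in X$, $t\geq t_0$, given by $u_t(\theta)=u(t+\theta)$. Equation \eqref{DDE} has the integral form
\begin{equation}\label{int}
x(t)=e^{-\mu(t-\tau)}x(\tau)+\int_\tau^t e^{-\mu(t-r)}f(x(r-1))\,dr,\qquad t\geq\tau\geq0.
\end{equation}
Applied on $[0,1],[1,2],\dots$ in turn, this formula gives a unique solution $x^\phi$ on $[-1,\infty)$ with initial point $x^\phi_0=\phi\in X$. It also gives \emph{continuous dependence}: if the initial points converge in $X$ and the nonlinearities converge locally uniformly, then the solutions converge locally uniformly to the solution of the limit problem. Nothing in this section uses the one-sided bound on $f$.

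\begin{definition}\label{def}
A continuous function on a right half-line is \emph{eventually slowly oscillating}, or \emph{slow} for short, if there is a $T$ such that any two of its zeros in $[T,\infty)$ are more than $1$ apart. Otherwise it is \emph{rapidly oscillating}, or \emph{rapid}; in particular, the zero function is rapid. We put $\DES=\{\phi\in X: x^\phi\text{ is slow}\}$.
\end{definition}

Let $\cC$ be the set of $\phi\in X$ with at most one sign change, meaning that there are no $\theta_1<\theta_2<\theta_3$ with $\phi(\theta_1)\phi(\theta_2)<0$ and $\phi(\theta_2)\phi(\theta_3)<0$. The set $\cC$ is closed, is invariant under multiplication by real numbers, and contains all monotone functions. If $u$ is slow, then for all large $t$ the segment $u_t$ has at most one zero, and so $u_t\in\cC$.

\subsection{The associated linear equation}

Consider continuous functions $u$ on $[t_0-1,\infty)$ that satisfy
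\begin{equation}\label{lin}
u'(t)=-\mu u(t)-b(t)u(t-1),\qquad t>t_0,
\end{equation}
for some continuous $b>0$. If $x,y$ solve \eqref{DDE}, then $x(\cdot+s)-y$ is such a function, with
\[
b(t)=-\int_0^1 f'\big(rx(t+s-1)+(1-r)y(t-1)\big)\,dr .
\]
So is $x$ itself (take $y=0$), and so is $x'$ on $[0,\infty)$, with $b(t)=-f'(x(t-1))$.

Reading \eqref{lin} backwards shows that a solution which vanishes on a half-line vanishes identically. Also, $e^{\mu t}u(t)$ solves \eqref{lin} with $(\mu,b)$ replaced by $(0,e^\mu b)$. We may therefore take $\mu=0$ in the proofs of Lemmas \ref{sign} and \ref{decay}. The first of these is classical; compare \cite[Lemma 4.4]{F}.

\begin{lemma}\label{sign}
Let $u\not\equiv0$ solve \eqref{lin}.
\begin{enumerate}
\item[\rm(i)] If $u_T$ has no zero, then at every zero $z>T$ of $u$ we have $u'(z)\neq0$, and $u$ has no zero in $(z,z+1]$.
\item[\rm(ii)] The following are equivalent: {\rm(a)} $u$ is slow; {\rm(b)} some segment of $u$ lies in $\cC$; {\rm(c)} some segment of $u$ has no zero.
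\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=0$.

(i) Let $z$ be the first zero after $T$, and say $u>0$ on $[T-1,z)$. Then $u'<0$ on $[z,z+1)$, so $u<0$ on $(z,z+1+\epsilon]$ for some $\epsilon>0$. Now repeat with $z+1+\epsilon$ in place of $T$.

(ii) We have noted that (a) implies (b), and (c) implies (a) by (i). Assume (b), say $u_t\in\cC$. After replacing $u$ by $-u$ if necessary, there is a $c\in[t-1,t]$ with $u\leq0$ on $[t-1,c)$ and $u\geq0$ on $[c,t]$. Then $u'\geq0$ on $(t,c+1)$, so $u\geq0$ on $[c,c+1]$. Put
\[
z=\sup\{r: u\geq0\text{ on }[c,r]\}\geq c+1 .
\]
By \eqref{lin}, $u$ is nonincreasing on $[c+1,z+1)$. If $z<\infty$, it follows that $u<0$ on $(z,z+1+\epsilon]$ for some $\epsilon>0$. If $z=\infty$, then $u>0$ on $[c+1,\infty)$, since $u$ does not vanish on a half-line. In both cases (c) holds.
\end{proof}

\section{Fundamental properties of solutions}

\begin{lemma}\label{bounded}
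Every rapid solution $x$ of \eqref{DDE} is bounded.
\end{lemma}

\begin{proof}
Suppose that $K=\sup f<\infty$; the other case is symmetric. For $t\geq1$, Lemma \ref{sign}(ii) allows us to take for $\tau$ in \eqref{int} a zero of $x$ in $[t-1,t]$. This gives $x(t)\leq K$ for $t\geq1$, and then $x(t)\geq f(K)$ for $t\geq3$.
\end{proof}

The next lemma says that slow solutions do not decay superexponentially. Much more is known \cite{MP,C,G}, but the case we need has a short direct proof.

\begin{lemma}\label{decay}
Let $u$ be a slow solution of \eqref{lin}, where $0<m\leq b\leq M$ for constants $m,M$. Then $e^{\lambda t}u(t)\not\to0$ as $t\to\infty$, for some $\lambda>0$.
\end{lemma}

\begin{proof}
Let $\mu=0$, and choose $T\geq t_0$ as in Definition \ref{def}. If the lemma fails, then for each $\lambda>0$ the function $e^{\lambda t}\abs{u(t)}$ attains a positive maximum over $[T,\infty)$ at some point $p$. Since $u$ is nonzero somewhere in $(T+2,\infty)$, we have $p>T+2$ when $\lambda$ is large. Fix such a $\lambda$ with $\lambda\geq M$ and $2e^{-\lambda/2}<m/2$, and multiply $u$ by a constant so that $u(p)=1$. Then
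\[
\abs{u(p+\theta)}\leq e^{-\lambda\theta}\quad(\theta\geq0),\qquad u'(p)=-\lambda,\qquad u(p-1)=\lambda/b(p)\geq1 .
\]
If $u(r)<1$ for some $r\in(p-1,p)$, then $u'$ is negative somewhere in $(p-1,r)$, positive somewhere in $(r,p)$, and negative at $p$. By \eqref{lin}, $u$ then has two zeros in $[p-2,p-1]$, contrary to the choice of $T$. So $u\geq1$ on $[p-1,p]$, and hence $u'\leq-m$ on $[p,p+1]$. This yields
\[
m/2\leq u(p+\tfrac12)-u(p+1)\leq2e^{-\lambda/2},
\]
contrary to the choice of $\lambda$.
\end{proof}

\begin{lemma}\label{limit}
Let $x,y$ be bounded solutions of \eqref{DDE} such that $x-y$ is slow, and let $\rho_n=\norm{x_n}+\norm{y_n}$. Along a sequence of integers $n\to\infty$, the limits
\[
\bar x=\lim\frac{x(n+\cdot)}{\rho_n},\qquad \bar y=\lim\frac{y(n+\cdot)}{\rho_n}
\]
exist locally uniformly on $[-1,\infty)$ and are not both identically zero. They solve \eqref{DDE} with $f$ replaced by a function $g\in C^1(\mathbb{R})$ such that $g(0)=0$ and $g'<0$.
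\end{lemma}

\begin{proof}
Let $0<m\leq-f'\leq M$ on a compact interval containing $0$ and the ranges of $x$ and $y$. Since $x-y$ is slow, $\rho_n>0$ for large $n$. If $\rho_n/\rho_{n-1}\to0$, then $e^{\lambda n}\rho_n\to0$ for every $\lambda$, which contradicts Lemma \ref{decay} for $u=x-y$. So along a subsequence $\rho_{n-1}\leq A\rho_n$ for a constant $A$, and $\rho_n\to\rho\in[0,\infty)$. By \eqref{DDE},
\[
\abs{x'},\ \abs{y'}\leq\mu\rho_n+M\rho_{n-1}\leq(\mu+MA)\rho_n\quad\text{on }[n-1,n].
\]
By the Arzel\`a--Ascoli theorem, $x_n/\rho_n$ and $y_n/\rho_n$ converge in $X$ along a further subsequence, and the norms of the two limits add up to $1$. The functions $x(n+\cdot)/\rho_n$ and $y(n+\cdot)/\rho_n$ solve \eqref{DDE} with the nonlinearity
\[
\frac{f(\rho_n\xi)}{\rho_n}=\int_0^\xi f'(\rho_n\eta)\,d\eta ,
\]
which converges locally uniformly to $g(\xi)=\int_0^\xi f'(\rho\eta)\,d\eta$. The lemma follows by continuous dependence.
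\end{proof}

\section{The open dense conjecture}

\subsection{Time shifts of rapidly oscillating solutions}

For solutions $x,y$ of \eqref{DDE} and $s\in[-1,1]$, write
\[
d^s(t)=x(t+s)-y(t),\qquad t\geq0 .
\]
Each $d^s$ solves an equation \eqref{lin} with $t_0=1$.

\begin{lemma}\label{all}
If $x,y$ are rapid and $d^0$ is slow, then $d^s$ is slow for every $s\in[-1,1]$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{s\in[-1,1]: d^s\text{ is slow}\}$, so that $0\in\Sigma$. By Lemma \ref{sign}(ii), $s\in\Sigma$ if and only if some segment of $d^s$ has no zero. Hence $\Sigma$ is open in $[-1,1]$, and it suffices to show that $\Sigma$ is closed.

By Lemma \ref{bounded}, we can take $\bar x,\bar y$ as in Lemma \ref{limit}. Put $\bar d^s(t)=\bar x(t+s)-\bar y(t)$ for $t\geq0$. Since $g'<0$, each of $\bar x$, $\bar y$, $\bar x'$ and $\bar d^s$ solves an equation \eqref{lin}. Let $s_j\to s$, with $s_j\in\Sigma$ and $s_j\neq s$. For fixed $j$, all late segments of $d^{s_j}$ lie in $\cC$, so
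\[
\bar d^{s_j}_3=\lim_n\,d^{s_j}_{n+3}/\rho_n\in\cC .
\]
Letting $j\to\infty$, we get $\bar d^s_3\in\cC$.

We claim that $\bar d^s\not\equiv0$. Suppose otherwise, so that $\bar y=\bar x(\cdot+s)$ on $[0,\infty)$. Then $\bar x\not\equiv0$, because $\bar x$ and $\bar y$ do not both vanish. Moreover,
\[
(\bar x')_{3+s}=\lim_j\frac{\bar x_{3+s_j}-\bar x_{3+s}}{s_j-s}=\lim_j\frac{\bar d^{s_j}_3}{s_j-s}\in\cC .
\]
By Lemma \ref{sign}(ii), $\bar x'$ either vanishes on $[0,\infty)$ or has a segment without zeros. In both cases some segment of $\bar x$ is monotone, and so lies in $\cC$. By Lemma \ref{sign}(ii) again, some segment of $\bar x$ has no zero. By locally uniform convergence the same is true of $x$. This is impossible because $x$ is rapid, and the claim follows.

Lemma \ref{sign}(ii) now shows that some segment of $\bar d^s$ has no zero. By locally uniform convergence the same is true of $d^s$, that is, $s\in\Sigma$.
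\end{proof}

\subsection{Proof of the main theorem}

\begin{main}
The set $\DES$ is an open and dense subset of $X$.
\end{main}

\begin{cor}
The conjecture of Kaplan and Yorke for $x'(t)=f(x(t-1))$ is true.
\end{cor}

\begin{rem}
The formulation in \cite{KY} (see \cite[Remark 5.7]{F}) asks that each late segment of $x^\phi$ have at most one zero, and change sign there if the zero is interior. By Lemma \ref{sign}, the late zeros of a slow solution are simple, so this is equivalent to $\phi\in\DES$. The corollary is thus the case $\mu=0$ of the theorem.
\end{rem}

We need one more lemma, a version of \cite[Lemma 5.8]{F} with a different proof.

\begin{lemma}\label{one}
If $x,y$ are rapid, then $d^s$ is rapid for some $s\in[-1,1]$.
\end{lemma}

\begin{proof}
If $x\equiv0$ or $y\equiv0$, take $s=0$. Otherwise, by Lemma \ref{sign}(ii), no segment of $x$ or $y$ lies in $\cC$. So in the interior of every unit interval in $[0,\infty)$, each of $x,y$ passes from positive to negative values and also from negative to positive values. In particular, each has there a zero with derivative $\leq0$ and a zero with derivative $\geq0$.

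Suppose that every $d^s$ is slow. A segment of $d^s$ without zeros remains so under small changes of $s$. By compactness of $[-1,1]$, there is therefore a $T\geq1$ such that every $d^s$ has a segment $d^s_t$ without zeros with $t\leq T$. Lemma \ref{sign}(i), applied to the zero $\beta$ of $d^{\alpha-\beta}$, gives the following.
\begin{itemize}
\item[$(*)$] If $\alpha,\beta>T$, $\abs{\alpha-\beta}\leq1$ and $x(\alpha)=y(\beta)$, then $x'(\alpha)-y'(\beta)$ is nonzero, and $x(\alpha+\theta)-y(\beta+\theta)$ has the same strict sign for all $\theta\in(0,1]$.
\end{itemize}

Let $I=[T+1,T+2]$. Since $(*)$ is symmetric in $x$ and $y$, we may assume that $x(p)\geq\max_Iy$ for some $p\in I$. Choose a zero $\alpha\in(p-1,p)$ of $x$ with $x'(\alpha)\leq0$, and put $\theta=p-\alpha\in(0,1)$. The unit interval $I-\theta\subset(T,\infty)$ contains $\alpha$, and it contains a zero $\beta$ of $y$ with $y'(\beta)\geq0$. By $(*)$,
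\[
x(p)=x(\alpha+\theta)<y(\beta+\theta)\leq\max_Iy,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of the main theorem]
By Lemma \ref{sign}(ii), $\phi\in\DES$ if and only if some segment of $x^\phi$ has no zero. By continuous dependence, $\DES$ is open.

Let $\phi\in X\setminus\DES$ and $\psi\in\cC\setminus\{0\}$, and put $x=x^{\phi+\psi}$ and $y=x^\phi$. The initial segment of $x-y$ is $\psi$, so $x-y$ is slow by Lemma \ref{sign}(ii). The solution $y$ is rapid. If $x$ were rapid too, Lemmas \ref{all} and \ref{one} would contradict each other. Hence $\phi+\psi\in\DES$. Taking for $\psi$ arbitrarily small nonzero constants, we conclude that $\DES$ is dense.
\end{proof}

\end{document}
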